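\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{modelex}[thm]{Model example}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Norm}[1]{\Bigl\|#1\Bigr\|}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cen}{c}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\Rad}{Radon}
\DeclareMathOperator{\Tv}{Tv}
\DeclareMathOperator{\Sel}{Sel}
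\DeclareMathOperator{\Net}{WeakNet}
\DeclareMathOperator{\Hel}{Helly}

\title[No-dimensional theorems and type]{No-dimensional theorems and Rademacher type:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov and Kadets showed that the no-dimensional Carath\'eodory, colorful Radon,
colorful Tverberg, selection, weak $\eps$-net and Helly theorems each characterize
the Banach spaces of non-trivial type. We give a short and self-contained proof of
this theorem, in which the deepest tool is the Hahn--Banach theorem.

For weak $\eps$-nets, one application of the pigeonhole principle replaces
Lov\'asz's theorem on Kneser graphs. All six positive statements are read off from
one sampling inequality, and each half of the Helly statement takes a single
separation argument. Combined with the Maurey--Pisier theorem, the same arguments
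also give the optimal lower bounds at the supremal type.
\end{abstract}

\maketitle

\section{Introduction}

The number of points or sets in the theorems of Carath\'eodory, Helly and Tverberg
grows with the dimension. Adiprasito, B\'ar\'any, Mustafa and Terpai \cite{ABMT}
showed that in Euclidean space this number can be fixed in advance, at the price of
a small error in the conclusion. Ivanov and Kadets \cite{IK} determined the Banach
spaces in which such no-dimensional theorems are true. Our aim is a simpler proof
of their result.

We begin with the properties in question, defined as in \cite{IK}. Let $X$ be a
Banach space with closed unit ball $\B_X$, and let $[n]=\{1,\dots,n\}$.

Write $\conv_k P$ for the set of convex combinations of at most $k$ points of $P$,
and set
\[
 \Car_X(k)=\sup_P\ \sup_{a\in\conv P}\frac{\dist(a,\conv_kP)}{\diam P},
\]
with $P\subset X$ bounded and of positive diameter. The \emph{no-dimensional
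Carath\'eodory theorem} is the assertion that $\Car_X(k)\to0$ as $k\to\infty$.

For the colorful statements, consider pairwise disjoint color classes
$Z_1,\dots,Z_r\subset X$ with union $S$ and largest diameter $D$. Set
\[
 \Rad_X(2n,r)=\sup_{|Z_j|=2n}\ \inf_{Q_0,Q_1}\frac{\dist(\conv Q_0,\conv Q_1)}{D},
\]
\[
 \Tv_X(r,k)=\sup_{|Z_j|=k}\ \inf_{x\in X}\ \inf_{S_1,\dots,S_k}\
 \max_{i\in[k]}\frac{\dist(x,\conv S_i)}{D}.
\]
Here $Q_0,Q_1$ partition $S$ and have $n$ points of every color each, while
$S_1,\dots,S_k$ partition $S$ and have one point of every color each. The
\emph{no-dimensional colorful Radon theorem} asserts that $\Rad_X(2n,r)\to0$ as
$nr\to\infty$. The \emph{no-dimensional colorful Tverberg theorem} asserts that
$\Tv_X(r,k)\to0$ as $r\to\infty$, for each $k\ge2$.

In the next two definitions, $P$ runs over the finite subsets of $X$ with at least
two points. For $0<\theta<1$, let $\Sel_X(r,\theta)$ be the infimum of those $\rho$
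such that, whenever $|P|\ge r$, some ball of radius $\rho\diam P$ meets $\conv A$
for at least $\theta\binom{|P|}{r}$ of the $r$-element sets $A\subset P$. The
\emph{no-dimensional selection lemma} asserts that $\Sel_X(r,\theta_r)\to0$ for
some sequence $\theta_r\in(0,1)$. For $0<\eps<1$, set
\[
 \Net_X(\eps,M)=\sup_P\ \inf_{\substack{F\subset X\\ |F|\le M}}\
 \sup_{\substack{Y\subset P\\ |Y|\ge\eps|P|}}\frac{\dist(F,\conv Y)}{\diam P}.
\]
The \emph{no-dimensional weak $\eps$-net theorem} asserts that
$\Net_X(\eps,M)\to0$ as $M\to\infty$, for each $\eps\in(0,1)$.

Lastly, consider the finite families of convex subsets of $\B_X$ in which any $k$
or fewer members intersect. Let $\Hel_X(k)$ be the infimum of those $\alpha>0$ for
which every such family has a point of $X$ within distance $\alpha$ of all its
members. The \emph{no-dimensional Helly theorem} asserts that $\Hel_X(k)\to0$ as
$k\to\infty$.

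Let $\sigma_1,\sigma_2,\dots$ be independent uniform random signs. The space $X$
has \emph{(Rademacher) type} $p\in[1,2]$ if, for some constant $T$ and all finite
sequences $(x_i)$ in $X$,
\[
 \Bigl(\EE\Norm{\sum_i\sigma_ix_i}^p\Bigr)^{1/p}
 \le T\Bigl(\sum_i\norm{x_i}^p\Bigr)^{1/p}.
\]
The best constant is $T_p(X)$. Replacing the average over the signs by the minimum
gives the definition of \emph{infratype} $p$. Type or infratype is
\emph{non-trivial} if it holds for some $p>1$, and \emph{trivial} otherwise. The
\emph{supremal type} $p_X$ is the supremum of the types of $X$.

In spaces of non-trivial type, the Carath\'eodory statement is Maurey's lemma
\cite{Pis81}; for the converse, see Artstein and Kadets \cite{AK}. Ivanov proved
the Radon, Tverberg, selection and weak-net statements in these spaces
\cite{Iva21}, and settled the Helly statement in both directions \cite{Iva26}.
Ivanov and Kadets supplied the remaining converses and arrived at the following
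theorem.

\begin{thm}[{\cite[Theorem 1.1]{IK}}]
\label{thm:main}
For a Banach space $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ has non-trivial type;
\item $X$ has non-trivial infratype;
\item $X$ satisfies the no-dimensional Carath\'eodory theorem;
\item $X$ satisfies the no-dimensional colorful Radon theorem;
\item $X$ satisfies the no-dimensional colorful Tverberg theorem;
\item $X$ satisfies the no-dimensional selection lemma;
\item $X$ satisfies the no-dimensional weak $\eps$-net theorem;
\item $X$ satisfies the no-dimensional Helly theorem.
\end{enumerate}
\end{thm}

We prove every implication, including those that \cite{IK} takes from earlier
papers. The proof is simpler in three places.

The first is the lower bound for weak nets. In \cite{IK} it is deduced from the
Lov\'asz--Kneser theorem \cite{Lov}, and the authors note that they know no proof
free of topology. Kneser graphs had been used in the same way for abstract
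convexity spaces by Moran and Yehudayoff \cite{MY}. They observed that a much
weaker bound on the chromatic number suffices, and recorded Alon's proof of such a
bound from Kleitman's theorem on unions of intersecting families. We need neither
theorem. By the pigeonhole principle, two suitable halves $H,H'$ of an
$\ell_1$-basis have convex hulls close to exactly the same points of the net, and
then the net is far from $\conv(H\setminus H')$. This adapts the classical argument
that bounds the chromatic number of shift graphs from below; see \cite{HE}.
Likewise, for the selection lemma a union bound replaces the
Erd\H{o}s--Ko--Rado theorem.

The second is the passage from (i) to (iv)--(vii). In \cite{Iva21} these statements
form a chain: a halving inequality is iterated along a binary tree to give
Tverberg's theorem, which gives selection, which gives weak nets. We obtain each of
them in a few lines from the inequality behind Maurey's lemma. Har-Peled and Robson
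\cite{HR} used random sampling in this manner in Euclidean space.

The third is the Helly statement. From \cite{Iva26} we keep the idea of sampling in
$X^*$, and the use of centered coordinate functionals in the counterexample. Two
direct separation arguments replace the finite-dimensional reduction, the
subdifferential calculus, and the transfer of examples through quotient maps and
Goldstine's theorem in \cite{Iva26,IK}. As a by-product, the constant in the upper
bound drops from $6$ to $2$, and the lower bound for trivial type rises from
$k/(2k-1)$ to the exact value $1$.

Nothing is lost in the lower bounds, so we also recover the quantitative results of
\cite{IK}. For these, as in \cite{IK}, we quote the Maurey--Pisier theorem. It
plays no role in our proof of Theorem~\ref{thm:main}.

\begin{thm}[{Optimality at the supremal type, \cite[Theorems 1.2 and 1.3]{IK}}]
\label{thm:quant}
Let $X$ be infinite-dimensional. For all admissible values of the parameters,
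\begin{gather*}
 \Car_X(k)\ge2^{-\frac1{p_X}}k^{-1+\frac1{p_X}},\qquad
 \Rad_X(2n,r)\ge(nr)^{-1+\frac1{p_X}},\qquad
 \Tv_X(r,k)\ge\tfrac12r^{-1+\frac1{p_X}},\\
 \Sel_X(r,\theta)\ge\tfrac12r^{-1+\frac1{p_X}},\qquad
 \Hel_X(k)\ge k^{-1+\frac1{p_{X^*}}}.
\end{gather*}
The first four exponents are sharp if $X$ has type $p_X$, and the last is sharp if
$X^*$ has type $p_{X^*}$.
\end{thm}

\subsection*{Paper organization}
Section~\ref{sec:prelim} contains three classical lemmas on type, with proofs. The
lower bounds occupy Section~\ref{sec:car} (Carath\'eodory, Radon, Tverberg and
selection), Section~\ref{sec:net} (weak nets) and Section~\ref{sec:helly} (Helly).
The upper bounds are in Section~\ref{sec:upper}. Section~\ref{sec:proofs} assembles
the two theorems above.

\section{Notation and Banach space preliminaries}
\label{sec:prelim}

\subsection{Basic notation}
Spaces are non-zero and real; a complex space is regarded as a real one. The
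centroid of a non-empty finite set $Y$ is $\cen(Y)=|Y|^{-1}\sum_{y\in Y}y$. The
pairing between $X$ and $X^*$, in either order, is written
$\langle\cdot,\cdot\rangle$.

\subsection{Type and copies of \texorpdfstring{$\ell_p^N$}{lpN}}

\begin{dfn}
The space $X$ \emph{contains $\ell_p^N$ uniformly} if, for all $N\in\N$ and
$\lambda>1$, there are $e_1,\dots,e_N\in X$ with
\begin{equation}
\label{eq:basis}
 \norm{a}_p\le\Norm{\sum_{i\in[N]}a_ie_i}\le\lambda\norm{a}_p
 \qquad\text{for all }a\in\R^N.
\end{equation}
\end{dfn}

The first lemma and the method of its proof are due to Pisier \cite{Pis73}.

\begin{lem}
\label{lem:pisier}
A space $X$ of trivial type contains $\ell_1^N$ uniformly.
\end{lem}

\begin{proof}
Let $\tau_n$ be the least constant such that
$\EE\norm{\sum\sigma_ix_i}^2\le\tau_n\sum\norm{x_i}^2$ for all sequences of at most
$n$ vectors. Then $\tau_1=1$ and $\tau_n\le n$. Also $\tau_{mn}\le\tau_m\tau_n$.
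To see this, split the sum into $m$ blocks of length $n$ and multiply each block by
a new random sign, which does not change the distribution. Then apply $\tau_m$ to
the new signs and $\tau_n$ inside each block.

Suppose that $\tau_m<m$ for some $m$. Choose $p\in(1,2]$ with
$q:=\tau_m m^{1-2/p}<1$. Let $(x_i)$ be a finite sequence with
$\sum\norm{x_i}^p=1$, ordered by decreasing norm, so that
$\norm{x_i}\le i^{-1/p}$. For $j\ge0$,
\[
 \EE\Norm{\sum_{m^j\le i<m^{j+1}}\sigma_ix_i}^2
 \le\tau_m^{j+1}m^{j+1}m^{-2j/p}\le m^2q^j.
\]
The triangle inequality in $L_2$ gives
$(\EE\norm{\sum\sigma_ix_i}^2)^{1/2}\le m/(1-\sqrt q)$. Thus $X$ has type $p$, a
contradiction.

Hence $\tau_N=N$ for every $N$. Take a sequence of $N$-tuples with
$\sum\norm{x_i}^2=N$ along which $\EE\norm{\sum\sigma_ix_i}^2\to N^2$. Since
$\norm{\sum\sigma_ix_i}\le\sum\norm{x_i}\le N$, the norm of each of the $2^N$
signed sums tends to $N$, and $\sum(\norm{x_i}-1)^2=2N-2\sum\norm{x_i}\to0$.
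Normalizing, we get for any $\delta\in(0,1)$ unit vectors $u_1,\dots,u_N$ with
$\norm{\sum\sigma_iu_i}\ge N-\delta$ for all signs.

Given $a\in\R^N$, choose signs with $a_i=\sigma_i|a_i|$, and a norm-one functional
$f$ with $\sum\sigma_if(u_i)\ge N-\delta$. Every term of this sum is at most $1$,
and therefore at least $1-\delta$. So
$\norm{\sum a_iu_i}\ge\sum|a_i|\sigma_if(u_i)\ge(1-\delta)\norm a_1$. The vectors
$e_i=u_i/(1-\delta)$ satisfy \eqref{eq:basis} with $p=1$ and
$\lambda=1/(1-\delta)$.
\end{proof}

The second lemma is, in view of the first, Giesy's duality theorem for
$B$-convexity \cite{Gie}.

\begin{lem}
\label{lem:dual}
If one of the spaces $X$, $X^*$ has trivial type, then so does the other.
\end{lem}

\begin{proof}
In the space of trivial type, take $2^n$ vectors $e_\sigma$, indexed by
$\sigma\in\{\pm1\}^n$, that satisfy \eqref{eq:basis} with $p=1$ and $\lambda=2$.
For $i\in[n]$, the vector $\EE\,\sigma_ie_\sigma$ has norm at least $1$, so
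$\langle y_i,\EE\,\sigma_ie_\sigma\rangle\ge\frac12$ for some $y_i$ in the unit
ball of the other space. Summing over $i$,
\[
 \frac n2\le\EE\Bigl\langle\sum_{i\in[n]}\sigma_iy_i,\,e_\sigma\Bigr\rangle
 \le2\,\EE\Norm{\sum_{i\in[n]}\sigma_iy_i}.
\]
Type $p>1$ would make the right-hand side $O(n^{1/p})$, which is impossible.
\end{proof}

The Maurey--Pisier theorem \cite[Th\'eor\`eme 2.3]{MP} is needed only for
Theorem~\ref{thm:quant}.

\begin{prp}
\label{prp:MP}
Every infinite-dimensional Banach space $X$ contains $\ell_{p_X}^N$ uniformly.
\end{prp}

\subsection{A sampling lemma}
All upper bounds will come from the standard symmetrization inequality that
underlies Maurey's lemma \cite{Pis81}.

\begin{lem}
\label{lem:sample}
Let $X$ have type $p$, and put $\eta_m=T_p(X)\,m^{-1+\frac1p}$. If
$\xi_1,\dots,\xi_m$ are independent random vectors in $X$, each with a finite range
of diameter at most $D$, then
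\[
 \EE\Norm{\frac1m\sum_{i\in[m]}(\xi_i-\EE\xi_i)}\le\eta_mD.
\]
\end{lem}

\begin{proof}
Let $(\xi_i')$ be an independent copy of $(\xi_i)$. The differences $\xi_i-\xi_i'$
are independent, symmetric and of norm at most $D$. Jensen's inequality and the
type inequality give
\[
 \EE\Norm{\sum_i(\xi_i-\EE\xi_i)}\le\EE\Norm{\sum_i(\xi_i-\xi_i')}
 =\EE\Norm{\sum_i\sigma_i(\xi_i-\xi_i')}\le T_p(X)\,m^{1/p}D.\qedhere
\]
\end{proof}

\section{Carath\'eodory-type lower bounds}
\label{sec:car}

We use the coordinate configuration of \cite{IK} and the distance estimates found
there, working directly in the ambient space.

\begin{modelex}
\label{ex:model}
Let $1\le p\le2$ and $N\ge2$, and let $P=\{e_1,\dots,e_N\}$ satisfy
\eqref{eq:basis}. Note that $\diam P\le2^{1/p}\lambda$.
\end{modelex}

\begin{lem}
\label{lem:model}
If $A,B\subset P$ are disjoint and non-empty, with at most $r$ points each, then
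\begin{equation}
\label{eq:faces}
 \dist(\conv A,\conv B)\ge2^{\frac1p}r^{-1+\frac1p}
 \ge\lambda^{-1}r^{-1+\frac1p}\diam P.
\end{equation}
If $k<N$, then
\begin{equation}
\label{eq:center}
 \dist(\cen(P),\conv_kP)\ge d_N:=
 \Bigl(k^{1-p}\bigl(1-\tfrac kN\bigr)^p+(N-k)N^{-p}\Bigr)^{1/p}.
\end{equation}
\end{lem}

\begin{proof}
By H\"older's inequality, $\norm a_p\ge m^{-1+1/p}\norm a_1$ for $a\in\R^m$. The
coefficient vector of a point of $\conv A-\conv B$ has $\ell_1$-norm $2$ and at
most $2r$ non-zero entries, which gives \eqref{eq:faces}. The coefficient vector of
a point of $\conv_kP-\cen(P)$ has $N-k$ entries equal to $-1/N$, and its other $k$
entries sum to $1-k/N$. This gives \eqref{eq:center}.
\end{proof}

\begin{thm}
\label{thm:lower}
If $X$ contains $\ell_p^N$ uniformly, then
\begin{align*}
 \Car_X(k)&\ge2^{-\frac1p}k^{-1+\frac1p},&
 \Rad_X(2n,r)&\ge(nr)^{-1+\frac1p},\\
 \Tv_X(r,k)&\ge\tfrac12r^{-1+\frac1p}\quad(k\ge2),&
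 \Sel_X(r,\theta)&\ge\tfrac12r^{-1+\frac1p}\quad(0<\theta<1).
\end{align*}
\end{thm}

\begin{proof}
It is enough to obtain each bound up to a factor $\lambda^{-1}$ from the set $P$ of
Model example~\ref{ex:model}.

\emph{Carath\'eodory.} Divide \eqref{eq:center} by $\diam P$ and let $N\to\infty$.

\emph{Radon.} Take $N=2nr$ and split $P$ into $r$ equal color classes. Then
$D\le\diam P$, and \eqref{eq:faces} applies to the $nr$-element sets $Q_0,Q_1$.

\emph{Tverberg.} Do the same with $N=kr$, and apply \eqref{eq:faces} to $S_1,S_2$.
No point of $X$ is closer than $\frac12\dist(\conv S_1,\conv S_2)$ to both hulls.

\emph{Selection.} Take $N>r^2/\theta$. Suppose that a ball of radius less than
$(2\lambda)^{-1}r^{-1+1/p}\diam P$ meets the hull of an $r$-element set
$A\subset P$. By \eqref{eq:faces}, every $r$-element subset of $P$ whose hull meets
this ball intersects $A$. A uniformly random $r$-element subset does so with
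probability at most $r\cdot r/N<\theta$.
\end{proof}

\section{Weak \texorpdfstring{$\eps$}{epsilon}-net lower bounds}
\label{sec:net}

The no-dimensional weak $\eps$-net theorem is an assertion about every
$\eps\in(0,1)$, so a single value of $\eps$ is enough to refute it.

\begin{thm}
\label{thm:net}
If $X$ contains $\ell_1^N$ uniformly, then $\Net_X(\frac14,M)\ge\frac12$ for every
$M\in\N$.
\end{thm}

\begin{proof}
Let $n=2^M+1$. Take Model example~\ref{ex:model} with $p=1$ and $N=2^n$, and index
it as $P=\{e_\sigma:\sigma\in\{\pm1\}^n\}$. Let $F\subset X$ have at most $M$
points. For non-empty $Y\subset P$, put
\[
 F(Y)=\{x\in F:\dist(x,\conv Y)<1\}.
\]
The set $F(Y)$ increases with $Y$. By \eqref{eq:faces}, disjoint sets $Y,Y'$ have
hulls at distance at least $2$, so that $F(Y)\cap F(Y')=\emptyset$.

Consider the halves $H_i=\{e_\sigma:\sigma_i=1\}$, $i\in[n]$. As $F$ has fewer than
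$n$ subsets, $F(H_i)=F(H_j)$ for some $i\ne j$. The set $Y=H_i\setminus H_j$
contains a quarter of the points of $P$, and
\[
 F(Y)\subset F(H_i)\setminus F(H_j)=\emptyset.
\]
Thus $\dist(F,\conv Y)\ge1\ge(2\lambda)^{-1}\diam P$. Let $\lambda\to1$.
\end{proof}

\begin{rem}
In \cite{IK} the bound $\frac12$ is proved for all $\eps<\frac12$. We do not need
this range, but it also follows without topology. The Sauer--Shelah lemma
\cite{Sau,She} states that if a family of subsets of an $N$-element set has more
than $\sum_{i<t}\binom Ni$ members, then its traces on some $t$-element set $Y$
include all subsets of $Y$. For $t=\lceil\eps N\rceil$ with $\eps<\frac12$, this
sum is $o(2^N)$. On the other hand, with $F(\emptyset)=\emptyset$, at least
$2^{N-M}$ sets $H\subset P$ have the same $F(H)$. So for large $N$ two of them
satisfy $Y\subset H$ and $Y\cap H'=\emptyset$ for some $Y$ of size $t$. Again
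$F(Y)\subset F(H)\setminus F(H')=\emptyset$.
\end{rem}

\section{Helly lower bounds}
\label{sec:helly}

Here the model example lies in $X^*$, and the convex sets are the slices of $\B_X$
that it determines.

\begin{thm}
\label{thm:helly-lower}
If $X^*$ contains $\ell_p^N$ uniformly, then $\Hel_X(k)\ge k^{-1+\frac1p}$ for
every $k\in\N$.
\end{thm}

\begin{proof}
Take Model example~\ref{ex:model} in $X^*$ with $N>k$, and put $f_i=e_i-\cen(P)$.
Then $\sum f_i=0$ and $\norm{f_i}\le\lambda(1+N^{1-p})^{1/p}$. Fix $0<s<d_N$, with
$d_N$ as in \eqref{eq:center}, and let
\[
 K_i=\{x\in\B_X:f_i(x)\ge s\},\qquad i\in[N].
\]

Suppose that $\bigcap_{i\in I}K_i=\emptyset$ for some $I$ with $1\le|I|\le k$. Then
the convex sets $\{(f_i(x))_{i\in I}:x\in\B_X\}$ and $[s,\infty)^I$ are disjoint in
$\R^I$. Hence some non-zero $b\in\R^I$ satisfies $\sum b_if_i(x)\le\sum b_it_i$ for
all $x\in\B_X$ and all $t_i\ge s$. Necessarily $b_i\ge0$, so we may assume that
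$\sum b_i=1$. Then $\norm{\sum b_if_i}\le s$, contrary to \eqref{eq:center}. Thus
any $k$ of the sets $K_i$ intersect.

Every $x\in X$ has $f_i(x)\le0$ for some $i$, and then
$\dist(x,K_i)\ge s/\norm{f_i}$. Letting $s\to d_N$ and $\lambda\to1$, we obtain
\[
 \Hel_X(k)^p\ge\frac{k^{1-p}(1-k/N)^p+(1-k/N)N^{1-p}}{1+N^{1-p}}.
\]
As $N\to\infty$, the right-hand side tends to $k^{1-p}$, both for $p>1$ and for
$p=1$.
\end{proof}

For $p=1$ the bound is an equality, since the origin is within distance $1$ of
every non-empty subset of $\B_X$.

\section{Type upper bounds}
\label{sec:upper}

Each bound in this section is Lemma~\ref{lem:sample} applied to a suitable random
choice. For weak nets we add a packing form of the greedy argument of \cite{ABFK}.

\begin{thm}
\label{thm:upper}
Let $X$ have type $p$, and let $\eta_m=T_p(X)\,m^{-1+\frac1p}$. Then
\begin{gather*}
 \Car_X(k)\le\eta_k,\qquad \Rad_X(2n,r)\le2\eta_{nr},\qquad
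 \Tv_X(r,k)\le k\eta_r,\\
 \Sel_X\bigl(r,\tfrac12\bigr)\le2\eta_r,\qquad
 \Net_X\bigl(\eps,\lfloor2\eps^{-r}\rfloor\bigr)\le4\eta_r.
\end{gather*}
\end{thm}

\begin{proof}
\emph{Carath\'eodory.} A point of $\conv P$ is the expectation of a random point of
$P$ with finite range. Apply Lemma~\ref{lem:sample} to $k$ independent copies.

\emph{Radon.} Split each color class into $n$ pairs, and form $Q_0$ by choosing one
point from each pair, uniformly and independently. The lemma gives
$\EE\norm{\cen(Q_0)-\cen(S)}\le\eta_{nr}D$, and
$\cen(Q_0)-\cen(Q_1)=2(\cen(Q_0)-\cen(S))$.

\emph{Tverberg.} Distribute each color class among $S_1,\dots,S_k$ by a uniformly
random bijection, independently for different colors. For fixed $i$, the $r$ points
of $S_i$ are independent and uniform in their classes. Therefore
\[
 \EE\max_{i\in[k]}\norm{\cen(S_i)-\cen(S)}
 \le\sum_{i\in[k]}\EE\norm{\cen(S_i)-\cen(S)}\le k\eta_rD.
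\]

For the last two bounds, fix a finite set $P$ and put $\rho=2\eta_r\diam P$. Given
a non-empty $Y\subset P$, call a tuple in $Y^r$ \emph{good for $Y$} if its average
is within distance $\rho$ of $\cen(Y)$. By Lemma~\ref{lem:sample} and Markov's
inequality, at least half of the tuples in $Y^r$ are good for $Y$.

\emph{Selection.} Choose a uniformly random tuple in $P^r$, and then a uniformly
random $r$-element set $A\subset P$ containing its entries. By symmetry, $A$ is
uniform among all $r$-element subsets of $P$. Whenever the tuple is good for $P$,
the ball of radius $\rho$ around $\cen(P)$ meets $\conv A$.

\emph{Weak nets.} Among the subsets of $P$ with at least $\eps|P|$ points, take a
maximal family $Y_1,\dots,Y_M$ whose centroids are pairwise more than $2\rho$
apart. No tuple is good for two of these sets, so
$M\cdot\frac12(\eps|P|)^r\le|P|^r$, that is, $M\le2\eps^{-r}$. By maximality,
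$F=\{\cen(Y_1),\dots,\cen(Y_M)\}$ is within distance $2\rho$ of the point
$\cen(Y)\in\conv Y$ for every $Y\subset P$ with $|Y|\ge\eps|P|$.
\end{proof}

\begin{rem}
The longer argument of \cite{Iva21} bounds $\Tv_X(r,k)$ uniformly in $k$. Assertion
(v) concerns each $k$ separately, so the factor $k$ above is harmless.
\end{rem}

For Helly's theorem we use the standard device of separating a product of convex
sets from the diagonal, as in the Dubovitskii--Milyutin lemma.

\begin{thm}
\label{thm:helly-upper}
If $X^*$ has type $p$, then $\Hel_X(k)\le2\,T_p(X^*)\,k^{-1+\frac1p}$.
\end{thm}

\begin{proof}
Let $K_1,\dots,K_m\subset\B_X$ be convex sets, any $k$ or fewer of which intersect.
Let $\alpha>0$ be such that the open convex sets
$U_i=\{x\in X:\dist(x,K_i)<\alpha\}$ have no common point. It suffices to bound
$\alpha$.

The product $U_1\times\dots\times U_m$ misses the diagonal of $X^m$. By the
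Hahn--Banach theorem, some functional $(g_1,\dots,g_m)\in(X^*)^m$ vanishes on the
diagonal and is positive on the product. Normalize it by $\sum\norm{g_i}=1$. Since
$\inf_{U_i}g_i=\inf_{K_i}g_i-\alpha\norm{g_i}$, we have
\[
 \sum_{i\in[m]}g_i=0,\qquad\sum_{i\in[m]}\inf_{K_i}g_i\ge\alpha.
\]
Let $(C_t,\xi_t)$, $t\in[k]$, be independent random pairs, each equal to
$(K_i,g_i/\norm{g_i})$ with probability $\norm{g_i}$. The last display says that
$\EE\xi_t=0$ and $\EE\inf_{C_t}\xi_t\ge\alpha$. The sets $C_1,\dots,C_k$ always
share a point of $\B_X$, and evaluation at this point shows that
$\sum_t\inf_{C_t}\xi_t\le\norm{\sum_t\xi_t}$. By Lemma~\ref{lem:sample} in $X^*$
with $D=2$,
\[
 \alpha\le\EE\Norm{\frac1k\sum_{t\in[k]}\xi_t}
 \le2\,T_p(X^*)\,k^{-1+\frac1p}.\qedhere
\]
\end{proof}

\section{Proofs of the theorems from the introduction}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
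Let $X$ have type $p>1$. Then (ii) holds because a minimum does not exceed an
average. Since $\eta_m\to0$, Theorem~\ref{thm:upper} gives (iii)--(vii). By
Lemma~\ref{lem:dual}, $X^*$ has non-trivial type, and
Theorem~\ref{thm:helly-upper} gives (viii).

Now let $X$ have trivial type. By Lemmas~\ref{lem:pisier} and~\ref{lem:dual}, both
$X$ and $X^*$ contain $\ell_1^N$ uniformly. Vectors satisfying \eqref{eq:basis}
with $p=1$ and $\lambda=2$ have norm at most $2$, while all their signed sums have
norm at least $N$. Hence (ii) fails. Theorem~\ref{thm:lower} with $p=1$ refutes
(iii)--(vi), Theorem~\ref{thm:net} refutes (vii), and
Theorem~\ref{thm:helly-lower} with $p=1$ refutes (viii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
By Proposition~\ref{prp:MP} for $X$ and for $X^*$, Theorem~\ref{thm:lower} applies
with $p=p_X$ and Theorem~\ref{thm:helly-lower} applies with $p=p_{X^*}$. When the
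relevant supremal type is attained, Theorems~\ref{thm:upper}
and~\ref{thm:helly-upper} give upper bounds with the same exponents.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMT}
K.~Adiprasito, I.~B\'ar\'any, N.~H. Mustafa and T.~Terpai,
\emph{Theorems of Carath\'eodory, Helly, and Tverberg without dimension},
Discrete Comput. Geom. \textbf{64} (2020), 233--258.

\bibitem{ABFK}
N.~Alon, I.~B\'ar\'any, Z.~F\"uredi and D.~J. Kleitman,
\emph{Point selections and weak $\eps$-nets for convex hulls},
Combin. Probab. Comput. \textbf{1} (1992), 189--200.

\bibitem{AK}
Z.~Artstein and V.~Kadets,
\emph{$B$-convexity, convexification of Minkowski averages in a Banach space, and
SLLN for random sets}, J. Convex Anal. \textbf{32} (2025), 61--70.

\bibitem{Gie}
D.~P. Giesy,
\emph{On a convexity condition in normed linear spaces},
Trans. Amer. Math. Soc. \textbf{125} (1966), 114--146.

\bibitem{HR}
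S.~Har-Peled and E.~W. Robson,
\emph{No-dimensional Tverberg partitions revisited}, arXiv:2306.01678.

\bibitem{HE}
C.~C. Harner and R.~C. Entringer,
\emph{Arc colorings of digraphs},
J. Combin. Theory Ser. B \textbf{13} (1972), 219--225.

\bibitem{Iva21}
G.~Ivanov,
\emph{No-dimension Tverberg's theorem and its corollaries in Banach spaces of type
$p$}, Bull. London Math. Soc. \textbf{53} (2021), 631--641.

\bibitem{Iva26}
G.~Ivanov,
\emph{On Banach spaces with the Helly approximation property}, arXiv:2603.22743.

\bibitem{IK}
G.~Ivanov and V.~Kadets,
\emph{Optimality of no-dimensional bounds in Banach spaces}, arXiv:2607.04093.

\bibitem{Lov}
L.~Lov\'asz,
\emph{Kneser's conjecture, chromatic number, and homotopy},
J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{MP}
B.~Maurey and G.~Pisier,
\emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et
propri\'et\'es g\'eom\'etriques des espaces de Banach},
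Studia Math. \textbf{58} (1976), 45--90.

\bibitem{MY}
S.~Moran and A.~Yehudayoff,
\emph{On weak $\eps$-nets and the Radon number}, arXiv:1707.05381.

\bibitem{Pis73}
G.~Pisier,
\emph{Sur les espaces de Banach qui ne contiennent pas uniform\'ement de
$\ell^1_n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{277} (1973), 991--994.

\bibitem{Pis81}
G.~Pisier,
\emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey},
S\'eminaire d'Analyse Fonctionnelle (1980--1981), 1--12.

\bibitem{Sau}
N.~Sauer,
\emph{On the density of families of sets},
J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{She}
S.~Shelah,
\emph{A combinatorial problem; stability and order for models and theories in
infinitary languages}, Pacific J. Math. \textbf{41} (1972), 247--261.

\end{thebibliography}

\end{document}
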